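\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{A Short Proof of the Threshold for Random Decompositions of a Finite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $B$ each consist of $k$ random elements of a finite group $G$. A theorem of Yadin
states that the event $\{AB\cup BA=G\}$ has a sharp threshold at
$k=\sqrt{\Theta(G)|G|\log|G|}$, where $\Theta(G)$ depends on the sizes of the centralizers in $G$.
We give a short proof from first principles, with no correlation or concentration inequality
and no dependency graph. It consists of one calculation, in which the elements of $A$ are revealed
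in turn, and one use of the inequality of arithmetic and geometric means. The second step also
repairs a gap in the original second moment bound.
\end{abstract}

\section{Introduction}

Let $G$ be a group of order $n\ge3$. Draw $a_1,\ldots,a_k,b_1,\ldots,b_k$ from $G$ uniformly and
independently, and put $A=\{a_1,\ldots,a_k\}$ and $B=\{b_1,\ldots,b_k\}$. Writing
$AB=\{ab : a\in A,\ b\in B\}$, we say that $A$ and $B$ \emph{decompose} $G$ if $AB\cup BA=G$,
and we set
$$P(G,k)=\Pr[AB\cup BA=G].$$

Kozma and Lev \cite{KL} showed that $G$ can always be decomposed by two suitably chosen sets of
size $O(\sqrt n)$. For random sets, Yadin \cite{Y} located the threshold in terms of an invariant
$\Theta(G)\in[1/2,1]$, which we recall in Section \ref{scn:invariant}.

\begin{thm}[Yadin]\label{thm:main}
Suppose that $G_1,G_2,\ldots$ are finite groups whose orders tend to infinity, and put
$K_m=\sqrt{\Theta(G_m)|G_m|\log|G_m|}$. For every $\eps>0$,
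$$\lim_{m\to\infty}P(G_m,\lceil(1+\eps)K_m\rceil)=1
\qquad\text{and}\qquad
\lim_{m\to\infty}P(G_m,\lfloor(1-\eps)K_m\rfloor)=0.$$
\end{thm}

(For $k\le0$ nothing is drawn, and $P(G,k)=0$.)

The only earlier proof we know of is the one in \cite{Y}. We keep its outline, which is to bound
two moments of the number of uncovered elements. There the moments are estimated by quoting the
upper and lower forms of Suen's inequality, building two dependency graphs, and computing their
pair correlations and error terms. Lemmas \ref{lem:avoid} and \ref{lem:moments} below replace all
of this. They also account for the dependence between conjugate elements, which is overlooked in
\cite{Y} (see Section \ref{scn:remarks}).

Several of the ideas have appeared elsewhere. Larsen and Tiep \cite[Proposition 2.3]{LT} cover a
group by first exposing one random set and then asking the other to hit a given set.
Christofides and Markstr\"om \cite[Section 4]{CM}, studying random Cayley graphs, attach a graph of
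bounded degree to each group element and observe that an edge lies in boundedly many of these
graphs. They then pass to a subfamily with small pairwise overlaps and apply Kleitman's inequality.
We use their observation, but sum over all overlaps by convexity. Estimating an exponential moment
one increment at a time, and bounding an exponential by its chord, are standard devices from the
work of Hoeffding \cite{H} and Azuma \cite{Az}.

\section{The Group Invariant}\label{scn:invariant}

We regard a set $H\subset G\times G$ as a bipartite graph between a left and a right copy of $G$,
so that $|H|$ is its number of edges. For $x\in G$, let $C(x)$ be the centralizer of $x$, and let
$$H_x=\{(a,b)\ :\ ab=x\ \text{ or }\ ba=x\}.$$
In $H_x$, a vertex $g$ on either side has the neighbors $g^{-1}x$ and $xg^{-1}$, and these coincide
exactly when $g\in C(x)$. So all degrees in $H_x$ are at most $2$, and
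\begin{equation}\label{eqn:size}
n\le|H_x|=2n-|C(x)|\le2n.
\end{equation}
For real $k\ge0$, put
$$p_x=\exp\left(-\frac{k^2|H_x|}{n^2}\right),\qquad \lambda=\lambda(k)=\sum_{x\in G}p_x.$$
The function $\lambda$ is continuous and strictly decreasing, and by \eqref{eqn:size} it lies
between $ne^{-2k^2/n}$ and $ne^{-k^2/n}$. Hence there is a unique $K>0$ with $\lambda(K)=1$, and
$\frac12n\log n\le K^2\le n\log n$.

\begin{dfn}
The invariant $\Theta=\Theta(G)\in[1/2,1]$ is given by $K^2=\Theta n\log n$.
\end{dfn}

Written out, $\lambda(K)=1$ says that
$2\Theta\log n=\log\sum_{x}\exp(\Theta\log n\cdot|C(x)|/n)$, which is the defining equation
in \cite{Y}.

Moving from $K$ to $k$ multiplies $p_x$ by $\exp((K^2-k^2)|H_x|/n^2)$. Since $|H_x|\ge n$,
\begin{equation}\label{eqn:lambda}
\lambda(k)\le e^{(K^2-k^2)/n}\ \text{ if } k\ge K,
\qquad
\lambda(k)\ge e^{(K^2-k^2)/n}\ \text{ if } k\le K.
\end{equation}

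\section{Avoiding a Graph of Bounded Degree}

Our one probabilistic tool says that $A\times B$ misses a graph of bounded degree about as often
as $k^2$ independent pairs would.

\begin{lem}\label{lem:avoid}
Let $H\subset G\times G$ have all degrees at most $d$, and assume that $dk\le n/2$. Then, with an
absolute implied constant,
$$\Pr[(A\times B)\cap H=\emptyset]
=\exp\left(-\frac{k^2|H|}{n^2}+O\Big(\frac{d^2k^3}{n^2}\Big)\right).$$
\end{lem}

\begin{proof}
Put $s=k/n$. We will twice use the estimate
\begin{equation}\label{eqn:log}
1-u=\exp\big(-u+O(d^2s^2)\big)\qquad\text{for }0\le u\le ds,
\end{equation}
which holds because $ds\le1/2$.

Let $N_i$ be the set of right vertices adjacent to at least one of $a_1,\ldots,a_i$. Thus
$N_0=\emptyset$ and $|N_i|\le dk$. The event in question is that every $b_j$ falls outside $N_k$.
By \eqref{eqn:log}, its probability is
\begin{equation}\label{eqn:expose}
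\E\big[(1-|N_k|/n)^k\big]=e^{O(kd^2s^2)}\,\E\big[e^{-s|N_k|}\big].
\end{equation}

Let $D_i=|N_i|-|N_{i-1}|\in[0,d]$, and let $\E_i$ denote expectation given $a_1,\ldots,a_{i-1}$.
Summing $D_i$ over the $n$ possible values of $a_i$ counts the edges of $H$ whose right end is
outside $N_{i-1}$. This omits at most $d|N_{i-1}|\le d^2k$ edges, so $\E_i[D_i]=|H|/n+O(d^2s)$.
Therefore $u=\E_i[1-e^{-sD_i}]$ satisfies $0\le u\le ds$ and
$$u=s\,\E_i[D_i]+O(d^2s^2)=s|H|/n+O(d^2s^2).$$
By \eqref{eqn:log}, uniformly in $a_1,\ldots,a_{i-1}$,
$$\E_i\big[e^{-s|N_i|}\big]=e^{-s|N_{i-1}|}(1-u)
=e^{-s|N_{i-1}|}\exp\big(-s|H|/n+O(d^2s^2)\big).$$
Taking expectations and iterating over $i=1,\ldots,k$ gives
$\E[e^{-s|N_k|}]=\exp(-ks|H|/n+O(kd^2s^2))$. Substitute this into \eqref{eqn:expose}.
\end{proof}

\section{Bounds on the Uncovered Set}

Let $S=G\setminus(AB\cup BA)$. An element $x$ belongs to $S$ exactly when $A\times B$ misses $H_x$.

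\begin{lem}\label{lem:moments}
If $n\to\infty$ and $k=o(n^{2/3})$, then
$$\E[|S|]=(1+o(1))\,\lambda
\qquad\text{and}\qquad
\E[|S|^2]\le(1+o(1))\,(\lambda^2+4\lambda).$$
\end{lem}

\begin{proof}
For $x,y\in G$, possibly equal, let $t_{xy}=|H_x\cap H_y|/|H_y|\in[0,1]$. The graph $H_x\cup H_y$
has degrees at most $4$, and it has $|H_x|+(1-t_{xy})|H_y|$ edges. By Lemma \ref{lem:avoid},
uniformly in $x$ and $y$,
\begin{equation}\label{eqn:pair}
\Pr[x,y\in S]=(1+o(1))\,p_x\,p_y^{1-t_{xy}}.
\end{equation}
The case $y=x$ reads $\Pr[x\in S]=(1+o(1))p_x$, which gives the first assertion.

By the weighted inequality of arithmetic and geometric means,
$p^{1-t}\le(1-t)p+t\le p+t$ for $p>0$ and $t\in[0,1]$. Also, an edge $(a,b)$ lies in $H_y$ only
for $y\in\{ab,ba\}$, so $\sum_y|H_x\cap H_y|\le2|H_x|$. With \eqref{eqn:size}, we obtain for
every $x$
$$\sum_{y\in G}p_y^{1-t_{xy}}\le\lambda+\sum_{y\in G}t_{xy}
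\le\lambda+\frac{2|H_x|}{n}\le\lambda+4.$$
Summing \eqref{eqn:pair} over $y$ and then over $x$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $G=G_m$, $n=|G|$ and $K=K_m$. For the second limit we may assume that $\eps<1$. Both values
of $k$ in the theorem are $O(\sqrt{n\log n})$, so Lemma \ref{lem:moments} applies. By the
Cauchy--Schwarz and Markov inequalities,
\begin{equation}\label{eqn:final}
(1-o(1))\frac{\lambda}{\lambda+4}\le\frac{(\E[|S|])^2}{\E[|S|^2]}
\le\Pr[S\ne\emptyset]\le\E[|S|]=(1+o(1))\lambda.
\end{equation}
For both values of $k$ we have $|k^2-K^2|\ge\eps K^2\ge\frac\eps2\,n\log n$.
If $k=\lceil(1+\eps)K\rceil$, then \eqref{eqn:lambda} gives $\lambda\le n^{-\eps/2}$, so
$\Pr[S\ne\emptyset]\to0$. If $k=\lfloor(1-\eps)K\rfloor$, it gives $\lambda\ge n^{\eps/2}$, so
$\Pr[S\ne\emptyset]\to1$. Since $P(G,k)=1-\Pr[S\ne\emptyset]$, the theorem follows.
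\end{proof}

\section{Concluding Remarks}\label{scn:remarks}

The proof above does not depend on either of these remarks.

\begin{itemize}

\item \emph{Conjugate elements.} The proof of \cite[Lemma 15]{Y} uses the bound
$\Pr[x,y\in S]\le(1+o(1))p_xp_y$ for all $x\ne y$. It rests on \cite[Proposition 9]{Y}, which
treats the events $(a_i,b_j)\in H_x$ and $(a_i,b_j)\in H_y$ as independent. The bound can fail.
In a dihedral group, take a rotation $x$ with $y=x^{-1}\ne x$. Then $\{x,y\}$ is a conjugacy class.
As $ab$ and $ba$ are always conjugate, $H_x\cup H_y=\{(a,b):ab\in\{x,y\}\}$ has $2n$ edges, while
$|H_x|+|H_y|=3n$. For $k=o(n^{2/3})$, Lemma \ref{lem:avoid} gives
$$\Pr[x,y\in S]=(1+o(1))\,e^{k^2/n}p_xp_y.$$
In Lemma \ref{lem:moments}, such pairs are absorbed, along with the pairs $x=y$, by the term
$4\lambda$.

\item \emph{The transition window.} By \eqref{eqn:lambda}, \eqref{eqn:final} and the monotonicity
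of $P(G,k)$ in $k$, we have $P(G,k)\to1$ whenever $(k^2-K^2)/n\to\infty$, and $P(G,k)\to0$ whenever
$(k^2-K^2)/n\to-\infty$. This is the narrower window given by the lemmas of \cite{Y}.

Yadin \cite[Section 6]{Y} asks what happens inside the window. The same method shows that
\emph{if $n\to\infty$ and $\lambda(k)\to\mu\in(0,\infty)$, then $|S|$ converges in distribution to a
Poisson variable of mean $\mu$, so that $P(G,k)\to e^{-\mu}$.} (For Poisson approximation in the
related problem of random additive bases of integers, see \cite{GLLT}.)

To prove this, note that $k^2/n$ has order $\log n$, by the bounds on $\lambda$ in Section
\ref{scn:invariant}. So $k=o(n^{2/3})$ and $q=\max_yp_y\to0$. For $X\subset G$ of fixed size
$r\ge1$, put $H_X=\bigcup_{x\in X}H_x$ and $p_X=\exp(-k^2|H_X|/n^2)$. Lemma \ref{lem:avoid} with
$d=2r$ gives $\Pr[X\subset S]=(1+o(1))p_X$, uniformly in $X$. For $y\notin X$ let
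$t_y=|H_X\cap H_y|/|H_y|$. As before, $p_{X\cup\{y\}}=p_Xp_y^{1-t_y}$ and
$\sum_{y\notin X}t_y\le2|H_X|/n\le4r$.

The equations $ab=y$, $ba=x$ force $a^{-1}ya=x$, so they have at most $|C(y)|$ solutions. The same
holds with $a$ and $b$ exchanged, so $|H_X\cap H_y|\le2r|C(y)|$. On the other hand, the $|C(y)|$
pairs with $ab=ba=y$ lie in $H_y\setminus H_X$. Hence $t_y\le\tau$, where $\tau=2r/(2r+1)$, and
convexity of $t\mapsto p_y^{1-t}$ on $[0,\tau]$ gives
$$p_y\le p_y^{1-t_y}\le p_y+\frac{t_y}{\tau}\,q^{1-\tau}.$$
It follows that $\sum_{y\notin X}p_{X\cup\{y\}}=(\mu+o(1))p_X$, uniformly in $X$. By induction on
$r$, the $r$th factorial moment of $|S|$ tends to $\mu^r$ for every $r$. By the method of moments
\cite[Section 6.1]{JLR}, this implies convergence to the Poisson law of mean $\mu$.

\end{itemize}

\end{document}
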